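\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vA}{\mathbb{A}}
\newcommand{\vB}{\mathbb{B}}
\newcommand{\vC}{\mathbb{C}}
\newcommand{\vD}{\mathbb{D}}
\newcommand{\vM}{\mathbb{M}}
\newcommand{\vV}{\mathbb{V}}
\newcommand{\wh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\wv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\wz}{\mathbf{z}}
\newcommand{\wU}{\mathbf{U}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
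\newcommand{\sN}{\mathscr{N}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\lL}{\mathfrak{L}}
\newcommand{\lCon}{\mathfrak{Con}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\oc}[2]{{}_{#1}#2}

\begin{document}
\title[Undecidability in lattices of varieties of monoids]{Undecidability in lattices of finitely generated varieties of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety is \textit{finitely generated} if some finite algebra generates it.
Inclusion between such varieties is decidable, even though the subvarieties of a single finitely generated variety of monoids can form a lattice that embeds all finite lattices.
This article shows that the most basic questions beyond inclusion are undecidable.
Given two finite monoids, no algorithm can determine whether the variety generated by one covers the variety generated by the other, whether the interval between these varieties is finite, is countable, or satisfies a nontrivial lattice identity, or whether their meet is finitely generated.
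All these problems remain undecidable inside the variety generated by one fixed finite $\mathscr{J}$-trivial monoid.
The results are obtained by encoding computations in chains of overlapping variables that prevent the occurrences of another variable from being gathered into a power.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finitely generated varieties}

Varieties in this article are varieties of monoids, except where semigroups are explicitly mentioned.
The variety generated by a monoid~$M$ is written~$\vM$, and likewise for other letters; it is \textit{finitely generated} if~$M$ can be chosen finite.
The subvarieties of a variety~$\vV$ form a lattice $\lL(\vV)$.

By the theorem of Oates and Powell~\cite{OP64}, the lattice $\lL(\vM)$ is finite whenever~$M$ is a finite group.
Finite monoids behave very differently.
Jackson and Lee~\cite{JL18} found many finite monoids~$M$ for which $\lL(\vM)$ is uncountable.
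Gusev and Lee~\cite{GL20} proved that~$\vM$ can be \textit{finitely universal}, which means that all finite lattices embed in $\lL(\vM)$; such a lattice satisfies no nontrivial identity.
Gusev~\cite{Gus22} then showed that the Brandt monoid of order six has this property, and that a finitely universal variety can cover a variety with only finitely many subvarieties.
The survey~\cite{GLV22} describes further results of this kind.

These results show that complicated configurations occur.
They do not say whether one can tell, from the multiplication tables of finite monoids, how the corresponding varieties are situated in the lattice.
Some of this information is certainly computable.
The join $\vM_1 \vee \vM_2$ is generated by $M_1 \times M_2$.
The inclusion $\vM_1 \subseteq \vM_2$ holds precisely when~$M_1$ is a homomorphic image of the $\vM_2$-free monoid of rank~$|M_1|$, which is finite and can be constructed.
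Testing inclusion can be expensive: Jackson and McKenzie~\cite{JM06} proved it NP-hard, and Jackson~\cite{Jac15,Jac26} has since obtained NP-hardness for the Brandt monoid and hardness for the class Difference~P in general.
Nevertheless, it can always be done.

After inclusion and join, the next items of lattice structure are covers, intervals, and meets.

\begin{question} \label{Q: cover}
Is it decidable, for finite monoids~$M_1$ and~$M_2$ with $\vM_1 \subseteq \vM_2$, whether~$\vM_2$ covers~$\vM_1$?
Is it decidable whether the interval $[\vM_1,\vM_2]$ is finite, or whether it satisfies a nontrivial lattice identity?
\end{question}

\begin{question} \label{Q: meet}
Is it decidable, for finite monoids~$M_1$ and~$M_2$, whether $\vM_1 \wedge \vM_2$ is finitely generated?
Can one at least check whether a proposed finite monoid generates this meet?
\end{question}

For finite algebras with several operations, undecidable properties of the generated variety go back to McKenzie~\cite{McK96}.
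Albert, Baldinger, and Rhodes~\cite{ABR92} showed that the join of two decidable pseudovarieties of semigroups can be undecidable, but this cannot happen when both are finitely generated.
Neither result applies to the questions above, and no answer to them appears to have been published.

\subsection{Main results and organization}

Every part of Questions~\ref{Q: cover} and~\ref{Q: meet} has a negative answer.
In fact, an algorithm cannot even distinguish an interval with two elements from an uncountable interval that violates every nontrivial lattice identity.
Recall that a monoid is \textit{$\mathscr{J}$-trivial} if distinct elements generate distinct ideals.
Turing machines are always deterministic and are started on a blank tape.

\begin{theorem} \label{T: main}
There exist finite $\mathscr{J}$-trivial monoids~$C$ and~$D$, and an algorithm that constructs from each Turing machine~$\TM$ a finite monoid $B \in \vD$, such that the variety $\vA = \vB \vee \vC$ has the following properties.
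\begin{enumerate}[\rm(i)]
\item If~$\TM$ does not halt, then~$\vA$ covers~$\vB$ and $\vA \wedge \vD = \vB$.
\item If~$\TM$ halts, then the subinterval $[\vB,\vA \wedge \vD]$ of $[\vB,\vA]$ has continuum many elements and violates every nontrivial lattice identity, and the variety $\vA \wedge \vD$ is non-finitely generated.
\end{enumerate}
\end{theorem}

The monoids~$C$ and~$D$ do not depend on~$\TM$, so all varieties in Theorem~\ref{T: main} lie in the single lattice $\lL(\vC \vee \vD)$.

\begin{corollary} \label{C: main}
Each of the following properties of finite monoids $M_1,M_2,M_3$ from the finitely generated variety $\vC \vee \vD$ is undecidable:
\begin{enumerate}[\rm(a)]
\item $\vM_2$ covers~$\vM_1$;
\item $[\vM_1,\vM_2]$ is finite;
\item $[\vM_1,\vM_2]$ is countable;
\item $[\vM_1,\vM_2]$ satisfies some nontrivial lattice identity;
\item $[\vM_1,\vM_2]$ satisfies a nontrivial lattice identity fixed in advance, such as the modular or distributive law, other than one that defines the trivial lattice;
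\item $\vM_1 \wedge \vM_2$ is finitely generated;
\item $\vM_1 \wedge \vM_2 = \vM_3$.
\end{enumerate}
The same holds for the generated pseudovarieties of monoids.
Properties {\rm(f)} and {\rm(g)} are also undecidable for the generated varieties and pseudovarieties of semigroups.
\end{corollary}

The idea of the proof is as follows.
The monoid~$C$ counts the occurrences of each variable up to six, while~$B$ satisfies $x^5 \approx x^6$.
Thus~$\vA$ covers~$\vB$ exactly when this one identity defines~$\vB$ within~$\vA$.
To apply it to a variable with five occurrences, one must first gather these occurrences at a single place in the word.
The monoid~$B$ is designed so that this is possible whenever it is needed, unless all the available places are blocked by a chain of overlapping variables that records a halting computation of~$\TM$.

Some of the ingredients are well established.
Factor monoids and words with chains of overlapping variables are familiar from the work of Jackson and Sapir~\cite{JS00}, Jackson~\cite{Jac05}, and Jackson and Lee~\cite{JL18}.
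The analysis of an interval through equivalence relations on a finite set of words follows Gusev and Lee~\cite{GL20}.
The simulation of a Turing machine by a local update rule is classical.

Section~\ref{sec: prelim} fixes notation and introduces the monoids~$C$ and~$D$.
Computations are encoded by words in Section~\ref{sec: chain}.
The monoid~$B$ is defined in Section~\ref{sec: cover}, where part~(i) of Theorem~\ref{T: main} is proved; part~(ii) is proved in Section~\ref{sec: complex}.
Corollary~\ref{C: main} is deduced in Section~\ref{sec: undecidable}.
Section~\ref{sec: problems} lists problems that are not settled here, among them the recognition of finite universality.

\section{Preliminaries} \label{sec: prelim}

General facts about varieties can be found in Burris and Sankappanavar~\cite{BS81}.

\subsection{Words, identities, and deduction}

\textit{Words} are elements of the free monoid~$\sX^*$ over a countably infinite set~$\sX$ of \textit{variables}; the empty word is~$1$.
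The number of occurrences of a variable~$x$ in a word~$\wu$ is $\occ_x(\wu)$.
When the word is understood, $\oc{i}{x}$ denotes the $i$th occurrence of~$x$, and $\oc{i}{x} < \oc{j}{y}$ means that it lies to the left of~$\oc{j}{y}$.
The \textit{restriction} $\wu(z_1,\ldots,z_k)$ is obtained from~$\wu$ by deleting all variables other than $z_1,\ldots,z_k$.
A word is determined by its restrictions to pairs of variables.
A monoid that satisfies $\wu \approx \wv$ also satisfies $\wu(z_1,\ldots,z_k) \approx \wv(z_1,\ldots,z_k)$.

For a set~$\Sigma$ of identities, $\vV\Sigma$ is the class of monoids in~$\vV$ that satisfy~$\Sigma$.
Birkhoff's completeness theorem \cite[Theorem~II.14.19]{BS81} is used in the following form.

\begin{lemma} \label{L: deduction}
The variety $(\vV_1 \wedge \vV_2)\Sigma$ satisfies $\wu \approx \wv$ if and only if there is a sequence $\wu = \ww_0, \ww_1, \ldots, \ww_k = \wv$ such that, for each $i<k$, either $\ww_i \approx \ww_{i+1}$ holds in one of~$\vV_1$ and~$\vV_2$, or
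\[ \{\ww_i,\ww_{i+1}\} = \{\bp\psi(\ww)\bq, \, \bp\psi(\ww')\bq\} \]
for some identity $\ww \approx \ww'$ in~$\Sigma$, words $\bp,\bq$, and substitution $\psi: \sX \to \sX^*$.
\end{lemma}

\subsection{Spans and arcs}

A variable that occurs in~$\wu$ is \textit{heavy} if it occurs at least five times and \textit{light} otherwise.
It is \textit{quadruple} if it occurs exactly four times.
The \textit{light part} of~$\wu$ is its restriction to the light variables.

A \textit{cut} of~$\wu$ is a position between two consecutive letters.
The \textit{span} of a heavy variable~$x$ is the factor of~$\wu$ that runs from the first to the last occurrence of~$x$.
The \textit{arc} of a quadruple variable~$y$ consists of the letters and cuts strictly between~$\oc{1}{y}$ and~$\oc{2}{y}$.
We say that~$y$ \textit{encloses}~$x$ if all occurrences of~$x$ lie in the arc of~$y$, that is,
\[ \wu(x,y) = yx^ky^3 \quad \text{for some } k \geq 1. \]
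A variable that occurs in the span of~$x$ cannot enclose~$x$.
A cut in the span of~$x$ is \textit{free} if every quadruple variable whose arc contains this cut encloses~$x$.

To \textit{gather}~$x$ at a cut is to delete all occurrences of~$x$ and insert the power $x^{\occ_x(\wu)}$ at that cut.

\subsection{Factor monoids}

For a finite set~$\sW$ of words, the \textit{factor monoid} $M(\sW)$ is the Rees quotient of~$\sX^*$ by the ideal of words that are not factors of members of~$\sW$.
It is finite and $\mathscr{J}$-trivial.
A word~$\ww$ is an \textit{isoterm} for a variety if the variety satisfies no identity $\ww \approx \ww'$ with $\ww' \neq \ww$.

\begin{lemma}[Jackson {\cite[Lemma~3.3]{Jac05}}] \label{L: isoterm}
A variety contains $M(\sW)$ if and only if all words in~$\sW$ are isoterms for it.
\end{lemma}

\subsection{Four fixed monoids}

Let~$\sN$ be the set of words over $\{y,z\}$ in which neither variable occurs more than four times.
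Let~$\sD$ be the set of words over $\{x,z\}$ in which~$x$ occurs exactly five times, $z$ occurs at most four times, and~$z$ occurs in the span of~$x$.
Let~$P$ be the syntactic monoid of the language
\[ \sL = \{ ab^ka^3 \mid k \geq 1 \} \subseteq \{a,b\}^*, \]
and put
\[ N = M(\sN), \qquad C = M(\{x^5\}), \qquad D = N \times P \times M(\sD). \]

Thus~$P$ satisfies $\wu \approx \wv$ if and only if
\begin{equation} \label{E: P}
\bp\varphi(\wu)\bq \in \sL \iff \bp\varphi(\wv)\bq \in \sL
\end{equation}
for all $\varphi: \sX \to \{a,b\}^*$ and $\bp,\bq \in \{a,b\}^*$.
A word lies in~$\sL$ precisely when it has the scattered subword $aba^3$ but none of $a^5$, $a^2b$, and~$ba^4$.
Hence~$\sL$ is piecewise testable, and~$P$ is finite and $\mathscr{J}$-trivial by Simon's theorem~\cite{Sim75}.

The monoid~$C$ satisfies $\wu \approx \wv$ if and only if each variable occurs either equally often in~$\wu$ and~$\wv$, or at least six times in both.

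\begin{lemma} \label{L: N}
The monoid~$N$ satisfies $\wu \approx \wv$ if and only if~$\wu$ and~$\wv$ have the same heavy variables and the same light part.
\end{lemma}

\begin{proof}
Suppose that~$N$ satisfies $\wu \approx \wv$.
If neither~$y$ nor~$z$ occurs more than four times in~$\wu$, then $\wu(y,z)$ is an isoterm, so that $\wu(y,z) = \wv(y,z)$.
The same holds with~$\wu$ and~$\wv$ interchanged, and the stated conditions follow.

Conversely, assume these conditions.
A substitution into~$N$ that sends all heavy variables to~$1$ gives~$\wu$ and~$\wv$ the same value, and any other substitution sends both words to~$0$.
\end{proof}

\begin{lemma} \label{L: P}
\begin{enumerate}[\rm(i)]
\item If $N \times P$ satisfies $\wu \approx \wv$, then a quadruple variable encloses a heavy variable in~$\wu$ if and only if it does so in~$\wv$.
\item If~$\wv$ is obtained from~$\wu$ by replacing some occurrences of heavy variables with positive powers of themselves, then $N \times P$ satisfies $\wu \approx \wv$.
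\item Let~$x$ be heavy in~$\wu$, and suppose that every light variable occurring in the span of~$x$ is quadruple.
If~$\wv$ is obtained by gathering~$x$ at a free cut of its span, then $N \times P$ satisfies $\wu \approx \wv$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), apply~\eqref{E: P} to the substitution that sends the quadruple variable to~$a$, the heavy variable to~$b$, and all others to~$1$.

In~(ii) and~(iii), the monoid~$N$ satisfies $\wu \approx \wv$ by Lemma~\ref{L: N}, so only~\eqref{E: P} has to be checked.
If the image of some heavy variable contains~$a$, then both words in~\eqref{E: P} contain~$a$ at least five times and neither lies in~$\sL$.
So assume that~$\varphi$ sends every heavy variable to a power of~$b$.
Part~(ii) is then clear.

In~(iii), the words $\varphi(\wu)$ and $\varphi(\wv)$ coincide if $\varphi(x) = 1$ or if the image of the span of~$x$ does not contain~$a$.
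Otherwise, $\varphi(x)$ is a positive power of~$b$ and~$a$ occurs in $\varphi(y)$ for some variable~$y$ in the span of~$x$.
Then $\varphi(\wu)$ has an~$a$ between two occurrences of~$b$, so $\bp\varphi(\wu)\bq \notin \sL$.

The variable~$y$ is light and hence quadruple.
If $\bp\varphi(\wv)\bq \in \sL$, then its four letters~$a$ come one from each occurrence of~$y$, so the gathered power of~$x$ lies in the arc of~$y$.
This is impossible because the cut is free and~$y$ does not enclose~$x$ in~$\wu$.
Hence $\bp\varphi(\wv)\bq \notin \sL$ as well.
\end{proof}

\section{Chain words} \label{sec: chain}

Call a word \textit{uniform} if the variable~$x$ occurs in it exactly five times and all its other variables are quadruple.
A \textit{chain word of size} $m \geq 2$ is a uniform word with variables $x,y_1,\ldots,y_m$ such that
\begin{equation} \label{E: chain}
\oc{1}{y_1} < \oc{1}{x} < \oc{1}{y_2} < \oc{2}{y_1} < \oc{1}{y_3} < \oc{2}{y_2} < \cdots < \oc{1}{y_m} < \oc{2}{y_{m-1}} < \oc{5}{x} < \oc{2}{y_m}.
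\end{equation}
No condition is placed on the remaining occurrences.
Note that every~$y_i$ occurs in the span of~$x$.

A \textit{rule of rank} $r \geq 1$ is a statement about uniform words of the form
\begin{quote}
for all quadruple variables $z_1,\ldots,z_r$, not necessarily distinct, $\Psi$ holds,
\end{quote}
where~$\Psi$ is a Boolean combination of inequalities between specified occurrences of $x,z_1,\ldots,z_r$.
If a uniform word satisfies a rule, then so does each of its restrictions that retains~$x$.
If it violates a rule, then so does each restriction that retains~$x$ and the variables $z_1,\ldots,z_r$ witnessing the violation.

\begin{proposition} \label{P: machine}
From a Turing machine~$\TM$ one can construct a rule~$R$ with the following properties.
\begin{enumerate}[\rm(i)]
\item If some chain word satisfies~$R$, then~$\TM$ halts.
\item If~$\TM$ halts, then for infinitely many $m \geq 3$, the rule~$R$ is satisfied by a chain word of the form
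\begin{equation} \label{E: wm}
\ww_m = y_1\, x \, \bigg( \prod_{i=2}^m \wz_i y_i y_{i-1} \bigg) \, x^4 \, y_m \, \br,
\end{equation}
where $\wz_2 = 1$, each other~$\wz_i$ is empty or is the third occurrence of some~$y_j$, and~$\br$ consists of the remaining third and fourth occurrences of $y_1,\ldots,y_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the tape of~$\TM$ is infinite only to the right, that the head never leaves its left end, and that the initial state is not halting.
Let~$\Gamma$ consist of the tape symbols, the pairs formed by a nonhalting state and a tape symbol, a border symbol~$\#$, and a symbol~$h$.
Let $b \in \Gamma$ be the blank, and let $s \in \Gamma$ be the pair formed by the initial state and the blank.

In the usual way, the next content of a cell is a function $f: \Gamma^3 \to \Gamma$ of the present contents of that cell and its two neighbours.
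We arrange that a cell containing~$\#$ never changes, that the head disappears if it moves onto~$\#$, and that a cell receives~$h$ when the machine halts there.
Identify~$\Gamma$ with $\{0,1,\ldots,q-1\}$.
For each $n \geq 2$, define a sequence $a_q,a_{q+1},\ldots$ by
\begin{gather*}
a_q = \#, \qquad a_{q+1} = s, \qquad a_i = b \quad (q+1 < i < q+n), \qquad a_{q+n} = \#, \\
a_{i+n} = f(a_{i-1},a_i,a_{i+1}) \quad (i > q).
\end{gather*}
This sequence lists the successive configurations of~$\TM$ on a tape with $n-1$ cells, each preceded by~$\#$.
Hence~$\TM$ halts if~$h$ appears for some~$n$.
Conversely, if~$\TM$ halts, then~$h$ appears for all sufficiently large~$n$.

For a chain word of size $m > q$ and for $1 \leq i \leq m$, define
\[
\lambda(i) = \big|\{ j < q \mid \oc{4}{y_j} < \oc{4}{y_i} \}\big| \in \Gamma, \qquad
\rho(i) = 1 + \big|\{ j \leq m \mid \oc{1}{y_j} < \oc{3}{y_i} \}\big|.
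\]
By~\eqref{E: chain}, we have $\rho(i) \geq i+2$ for $i<m$.
Consider the following conditions on a chain word:
\begin{enumerate}[(R1)]
\item $m > q$, $\lambda(q) = \#$, $\lambda(q+1) = s$, and $\lambda(m) = h$;
\item $\lambda(i) = b$ if $q+1 < i < \rho(q)$, and $\lambda(i) = \#$ if $i = \rho(q) \leq m$;
\item if $\rho(i) = j < m$, then $\rho(i+1) = j+1$;
\item if $i > q$ and $\rho(i) = j \leq m$, then $\lambda(j) = f\big(\lambda(i-1),\lambda(i),\lambda(i+1)\big)$.
\end{enumerate}

These conditions can be expressed by a rule.
Indeed, for quadruple variables $z,z'$ of a chain word,
\begin{itemize}
\item $z = y_1$ if and only if $\oc{1}{z} < \oc{1}{x}$;
\item $z = y_m$ if and only if $\oc{5}{x} < \oc{2}{z}$;
\item $(z,z') = (y_i,y_{i+1})$ for some~$i$ if and only if $\oc{1}{z} < \oc{1}{z'} < \oc{2}{z} < \oc{2}{z'}$.
\end{itemize}
The order of the indices is the order of the first occurrences.
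The value $\lambda(i)$ is determined by comparing~$y_i$ with $y_1,\ldots,y_{q-1}$.
For $j \leq m$, the statement $j < \rho(i)$ means $\oc{1}{y_j} < \oc{3}{y_i}$, and $\rho(i) = j$ means $\oc{1}{y_{j-1}} < \oc{3}{y_i} < \oc{1}{y_j}$.
Thus each way of violating (R1)--(R4) is described by inequalities involving~$x$, at most $q+1$ initial variables of the chain, and at most five further variables.
Let~$R$ be the rule of rank $q+6$ that forbids these finitely many configurations.
A chain word satisfies~$R$ if and only if it satisfies (R1)--(R4).

(i) Suppose that a chain word satisfies (R1)--(R4).
Since $\lambda(m) = h \notin \{s,b\}$, conditions (R1) and (R2) give $\rho(q) \leq m$.
Put $n = \rho(q) - q \geq 2$.
By (R3), $\rho(i) = i+n$ for $q \leq i \leq m-n$.
By (R1), (R2), (R4), and induction, $\lambda(i) = a_i$ for $q \leq i \leq m$.
Hence $a_m = h$ and~$\TM$ halts.

(ii) Suppose that~$\TM$ halts.
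For any sufficiently large~$n$, choose~$m$ with $a_m = h$; then $m > q+n$.
In~\eqref{E: wm}, take $\wz_i = 1$ for $i \leq n$ and $\wz_i = y_{i-n}$ for $i > n$, and take
\[ \br = y_{m-n+1} \cdots y_m \cdot \br_0 \, y_1 \, \br_1 \, y_2 \cdots y_{q-1} \, \br_{q-1}, \]
where~$\br_c$ is a product of the variables~$y_i$ with $q \leq i \leq m$ and $a_i = c$.
The result is a chain word with $\rho(i) = \min\{i+n,m+1\}$ for all~$i$ and $\lambda(i) = a_i$ for $i \geq q$.
It therefore satisfies (R1)--(R4).
\end{proof}

The next lemma explains how chain words arise inside arbitrary words.

\begin{lemma} \label{L: cover}
Suppose that $\occ_x(\wu) = 5$ and that the span of~$x$ has no free cut.
Then some restriction $\wu(x,y_1,\ldots,y_m)$ is a chain word.
\end{lemma}

\begin{proof}
Every cut in the span of~$x$ lies in the arc of a quadruple variable that does not enclose~$x$.
Among such variables whose arcs contain the cut immediately after~$\oc{1}{x}$, choose~$y_1$ with~$\oc{2}{y_1}$ as far to the right as possible.
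Then $\oc{1}{y_1} < \oc{1}{x} < \oc{2}{y_1} < \oc{5}{x}$.
As long as $\oc{2}{y_i} < \oc{5}{x}$, choose~$y_{i+1}$ in the same way for the cut immediately after~$\oc{2}{y_i}$, so that $\oc{1}{y_{i+1}} < \oc{2}{y_i} < \oc{2}{y_{i+1}}$.
The process ends with some $m \geq 2$ such that $\oc{5}{x} < \oc{2}{y_m}$.
The extremal choice of~$y_1$ gives $\oc{1}{x} < \oc{1}{y_2}$, and that of~$y_{i+1}$ gives $\oc{2}{y_i} < \oc{1}{y_{i+2}}$.
Hence~\eqref{E: chain} holds.
\end{proof}

Two distinct quadruple variables $z,z'$ of a word are \textit{twins} if the factor~$zz'$ occurs four times.
A word without twins is \textit{twin-free}.

\begin{lemma} \label{L: witness}
If a chain word violates a rule of rank~$r$, then so does some twin-free restriction of it to~$x$ and at most~$3r$ other variables.
\end{lemma}

\begin{proof}
Let~$J$ be the set of indices of at most~$r$ variables that witness the violation, and let~$J'$ consist of the indices in $\{1,\ldots,m\}$ at distance at most one from~$J$.
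The restriction to~$x$ and the variables~$y_i$ with $i \in J'$ violates the rule.

Suppose that this restriction has twins.
By~\eqref{E: chain}, they are~$y_i$ and~$y_{i+1}$ for some~$i$.
Their first occurrences are adjacent, so $i > 1$ and $i-1 \notin J'$.
Their second occurrences are adjacent, so $i+1 < m$ and $i+2 \notin J'$.
Then none of $i-1$, $i$, and $i+1$ lies in~$J$, which contradicts $i \in J'$.
\end{proof}

\section{Intervals with two elements} \label{sec: cover}

Fix a Turing machine~$\TM$, and let~$R$ be the rule from Proposition~\ref{P: machine}, say of rank~$r$.
Let~$\sW$ be the set of all words~$\ww$ over $\{x,z_1,\ldots,z_{3r}\}$ such that $\occ_x(\ww) = 5$, at least one other variable occurs in~$\ww$, every variable of~$\ww$ occurs in the span of~$x$, and one of the following holds:
\begin{enumerate}[(W1)]
\item $\ww$ has just one variable other than~$x$, and it occurs at most three times;
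\item $\ww$ is uniform, is twin-free, and violates~$R$.
\end{enumerate}
The set~$\sW$ is finite and computable from~$\TM$, and so is the monoid
\[ B = N \times P \times M(\sW). \]
Put $\vA = \vB \vee \vC$ and $\vA_0 = \vA\{x^5 \approx x^6\}$.

\begin{theorem} \label{T: cover}
If~$\TM$ does not halt, then $\vB = \vA \wedge \vD = \vA_0$ and~$\vA$ covers~$\vB$.
\end{theorem}

Two lemmas prepare the proof.
They hold whether or not~$\TM$ halts.

\begin{lemma} \label{L: position}
The inclusions $\vB \subseteq \vA \wedge \vD \subseteq \vA_0 \subset \vA$ hold, the last being proper.
Every proper subvariety of~$\vA$ that contains~$\vB$ is contained in~$\vA_0$.
\end{lemma}

\begin{proof}
Let $\ww \in \sW$.
Up to renaming, each restriction of~$\ww$ to two of its variables lies in $\sN \cup \sD$.
Since identities of~$N$ have the same variables on both sides, $\ww$ is an isoterm for~$\vD$.
Hence $B \in \vD$ by Lemma~\ref{L: isoterm}, and the first inclusion follows.

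No word in~$\sD$ has a factor that is the fifth power of a nonempty word, so $M(\sD)$ satisfies $x^5 \approx x^6$.
By Lemma~\ref{L: P}(ii), so does~$D$.
This gives the second inclusion.
The third is proper because~$C$ violates $x^5 \approx x^6$.

Finally, let $\vB \subseteq \vV \subset \vA$.
Then $C \notin \vV$, so by Lemma~\ref{L: isoterm}, the variety~$\vV$ satisfies a nontrivial identity $x^5 \approx \ww$.
By Lemma~\ref{L: N}, $\ww = x^k$ for some $k \geq 6$.
Since~$\vA$ satisfies $x^6 \approx x^7$, it follows that $\vV \subseteq \vA_0$.
\end{proof}

\begin{lemma} \label{L: gather}
Suppose that~$\vB$ satisfies $\wu \approx \wv$, where $\occ_x(\wu) = 5 < \occ_x(\wv)$.
\begin{enumerate}[\rm(i)]
\item If the span of~$x$ in~$\wu$ has a free cut, then~$\vA_0$ satisfies an identity $\wu \approx \wu^+$, where $\occ_x(\wu^+) = 6$ and $\occ_z(\wu^+) = \occ_z(\wu)$ for all $z \neq x$.
\item If the span of~$x$ in~$\wu$ has no free cut, then~$\TM$ halts.
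\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi: \sX \to M(\sW)$ be a substitution with $\varphi(x) \neq 1$.
No variable occurs six times in a word from~$\sW$, so
\begin{equation} \label{E: zero}
\varphi(\wu) = \varphi(\wv) = 0.
\end{equation}
In particular,
\begin{itemize}
\item[($*$)] no restriction of~$\wu$ that retains~$x$ becomes a member of~$\sW$ on renaming its other variables.
\end{itemize}

(i) By~($*$) and (W1), every light variable in the span of~$x$ is quadruple.
Let~$\wu'$ be obtained from~$\wu$ by gathering~$x$ at a free cut.
The identity $\wu \approx \wu'$ holds in $N \times P$ by Lemma~\ref{L: P}(iii), and it holds in~$C$ by commutativity.
It also holds in $M(\sW)$: a substitution with $\varphi(x) = 1$ does not distinguish the two words, while any other sends both to~$0$, by~\eqref{E: zero} and the absence of fifth powers from the words in~$\sW$.
Thus~$\vA$ satisfies $\wu \approx \wu'$.
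Replace the factor~$x^5$ of~$\wu'$ by~$x^6$ to obtain~$\wu^+$.

(ii) By Lemma~\ref{L: cover}, some restriction of~$\wu$ is a chain word.
If it violated~$R$, then Lemma~\ref{L: witness} would give a restriction of type (W2), contrary to~($*$).
Hence it satisfies~$R$, and~$\TM$ halts by Proposition~\ref{P: machine}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: cover}]
By Lemma~\ref{L: position}, it is enough to show that~$\vA_0$ satisfies every identity $\wu \approx \wv$ of~$\vB$.
Call a variable \textit{critical} if it occurs five times on one side and more often on the other.
We use induction on the number of critical variables.

If there are none, then by Lemma~\ref{L: N}, each variable occurs equally often on both sides or at least six times on both.
The identity then holds in~$C$ and hence in~$\vA$.

Otherwise, assume by symmetry that $\occ_x(\wu) = 5 < \occ_x(\wv)$.
Since~$\TM$ does not halt, Lemma~\ref{L: gather} provides an identity $\wu \approx \wu^+$ of~$\vA_0$.
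As $\vB \subseteq \vA_0$, the identity $\wu^+ \approx \wv$ holds in~$\vB$.
It has fewer critical variables, so it holds in~$\vA_0$, and therefore so does $\wu \approx \wv$.
\end{proof}

\section{Complex intervals} \label{sec: complex}

Throughout this section, assume that~$\TM$ halts.
Let~$\mathsf{S}$ be the infinite set of sizes provided by Proposition~\ref{P: machine}(ii), and fix a word~$\ww_m$ as in~\eqref{E: wm} for each $m \in \mathsf{S}$.
Let $\lCon_m$ denote the congruence lattice of the semilattice of all subsets of $\{1,\ldots,m\}$ under union.

\begin{theorem} \label{T: complex}
The dual of $\prod_{m \in \mathsf{S}} \lCon_m$ is a homomorphic image of the interval $[\vB,\vA \wedge \vD]$.
Consequently, this interval has continuum many elements and violates every nontrivial lattice identity.
Further, $\vA \wedge \vD$ is non-finitely generated.
\end{theorem}

We first construct the words used in the proof.
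For $m \in \mathsf{S}$, add a new variable~$t$ to the part of~$\ww_m$ that precedes~$\br$:
\[ \wh = y_1 \, t \, x \, \bigg( \prod_{i=2}^m \wz_i y_i y_{i-1} \bigg) \, x^4 \, t \, y_m. \]
For $1 \leq k \leq m$, let~$\wh_k$ and~$\br^{(k)}$ be the copies of~$\wh$ and~$\br$ in the variables $x_k,t_k,y_{k,1},\ldots,y_{k,m}$; these variables form the \textit{$k$th family}.
Define
\[ \wu_m = \wh_1 \wh_2 \cdots \wh_m \cdot \br^{(1)}t_1^2 \, \br^{(2)}t_2^2 \cdots \br^{(m)}t_m^2. \]
Each~$x_k$ occurs five times in~$\wu_m$, and all other variables are quadruple.
The arcs of the $k$th family lie in~$\wh_k$, all fourth occurrences of quadruple variables lie to the right of~$\wh_m$, and~$t_k$ is the only variable that encloses~$x_k$.
Let~$\wU_m$ be the light part of~$\wu_m$.
For $I \subseteq \{1,\ldots,m\}$, let~$\wu_m^I$ be obtained from~$\wu_m$ by doubling the last occurrence of~$x_k$ for each $k \in I$.

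A factor of a word is \textit{closed} if it contains all occurrences of each of its variables.

\begin{lemma} \label{L: U}
The word~$\wU_m$ is twin-free, and its only nonempty closed factor is~$\wU_m$ itself.
\end{lemma}

\begin{proof}
The only pairs of variables whose first occurrences are adjacent in~$\wU_m$ are $(y_{k,1},t_k)$ and $(t_k,y_{k,2})$.
Since $m \geq 3$, the second occurrence of~$y_{k,1}$ is not followed by~$t_k$, and that of~$t_k$ is not followed by~$y_{k,2}$.
Hence there are no twins.

A closed factor contains the arcs of its variables.
Because the arcs within a family overlap, a closed factor that contains one variable of the $k$th family contains all light variables of that family.
It then meets both~$\wh_k$ and~$\br^{(k)}$, so it meets~$\wh_l$ for all $l > k$ and~$\br^{(l)}$ for all $l < k$.
Hence it contains every variable of~$\wU_m$.
\end{proof}

Let~$\sK_m$ be the set of all words~$\wv$ such that~$\vB$ satisfies $\wu_m \approx \wv$.

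\begin{lemma} \label{L: powers}
If~$\wv$ is obtained from~$\wu_m$ by replacing some occurrences of $x_1,\ldots,x_m$ with positive powers of themselves, then $\wv \in \sK_m$.
In particular, $\wu_m^I \in \sK_m$ for all~$I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L: P}(ii), only substitutions $\varphi: \sX \to M(\sW)$ need be considered.
If all~$x_k$ are sent to~$1$, then $\varphi(\wu_m) = \varphi(\wv)$.
So assume that $\varphi(x_k) \neq 1$ for some~$k$.
We claim that $\varphi(\wu_m) = 0$.

Suppose instead that $\varphi(\wu_m)$ is a factor of some $\ww \in \sW$.
The only heavy variable of~$\ww$ is~$x$, and it occurs exactly five times.
Hence $\varphi(x_k) = x$, the image of no other variable of~$\wu_m$ contains~$x$, and~$\varphi$ maps the span of~$x_k$ onto the span of~$x$.

Every variable $z \neq x$ of~$\ww$ occurs in this span, and so occurs in some $\varphi(y_{k,i})$.
Thus~$z$ occurs at least four times in~$\ww$, and~$\ww$ is of type (W2).
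Moreover, $z$ occurs once in $\varphi(y_{k,i})$ and in the image of no other variable of~$\wu_m$.
Since~$\ww$ is twin-free, each $\varphi(y_{k,i})$ has length at most one.
It follows that $\varphi(\wu_m) = \ww$ and that, up to renaming, $\ww$ is a restriction of~$\ww_m$ retaining~$x$.
Then~$\ww$ satisfies~$R$, contrary to (W2).
This proves the claim.

If some~$x_l$ with $\varphi(x_l) \neq 1$ occurs at least six times in~$\wv$, then $\varphi(\wv) = 0$.
Otherwise, $\varphi(\wv) = \varphi(\wu_m) = 0$.
\end{proof}

Define the \textit{state} of a word $\wv \in \sK_m$ to be
\[ \st(\wv) = \{ k \mid \occ_{x_k}(\wv) \geq 6 \}, \]
so that $\st(\wu_m^I) = I$.

\begin{lemma} \label{L: class}
Let $\wv \in \sK_m$.
\begin{enumerate}[\rm(i)]
\item The light part of~$\wv$ is~$\wU_m$ and its heavy variables are $x_1,\ldots,x_m$.
The variable~$t_k$ is the only one that encloses~$x_k$, and some light variable occurs in the span of~$x_k$.
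\item The variety~$\vA$ satisfies $\wv \approx \wu_m^{\st(\wv)}$.
\item If~$\vA$ or~$\vD$ satisfies $\wv \approx \wv'$, then $\wv' \in \sK_m$ and $\st(\wv') = \st(\wv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All assertions but the last follow from Lemmas~\ref{L: N} and~\ref{L: P}(i).
If no light variable occurred in the span of~$x_k$, then all occurrences of~$x_k$ would lie at a single cut of~$\wU_m$ in the arc of~$t_k$.
Every such cut is in the arc of some~$y_{k,i}$, which would then enclose~$x_k$.

(ii) The identity holds in~$B$ by Lemma~\ref{L: powers}, and in~$C$ by part~(i).

(iii) Since~$\vB$ is contained in both varieties, $\wv' \in \sK_m$.
Identities of~$C$, and hence of~$\vA$, preserve the state.
Suppose that~$\vD$ satisfies $\wv \approx \wv'$ and that $k \notin \st(\wv)$.
Choose a light variable~$z$ in the span of~$x_k$ in~$\wv$.
Up to renaming, $\wv(x_k,z)$ lies in~$\sD$, so it is an isoterm for~$\vD$.
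Hence $k \notin \st(\wv')$.
By symmetry, the two states are equal.
\end{proof}

The following lemma describes every way in which an identity $\wu_m^I \approx \wu_m^J$ can change a state.

\begin{lemma} \label{L: rigid}
Let $m,n \in \mathsf{S}$, let $I,J \subseteq \{1,\ldots,m\}$, and let
\[ \wv = \bp\psi(\wu_m^I)\bq, \qquad \wv' = \bp\psi(\wu_m^J)\bq \]
for some words $\bp,\bq$ and substitution $\psi: \sX \to \sX^*$.
Suppose that $\wv \in \sK_n$.
Then $\wv' \in \sK_n$.
If $\st(\wv) \neq \st(\wv')$, then $m = n$ and there is a set~$K$ such that $\st(\wv) = I \cup K$ and $\st(\wv') = J \cup K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L: powers}, the variety~$\vB$ satisfies $\wv \approx \wv'$, so $\wv' \in \sK_n$.
Suppose that the states differ.
By symmetry, assume that some~$x_l$ occurs five times in~$\wv$ and more often in~$\wv'$.
The two words differ only in the numbers of copies of the words $\psi(x_k)$, so~$x_l$ occurs in $\psi(x_k)$ for some~$k$.
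Hence~$x_k$ occurs five times in~$\wu_m^I$, and each of the five copies of $\psi(x_k)$ contains exactly one of the five occurrences of~$x_l$ in~$\wv$.

No light variable of~$\wv$ occurs in the image of a heavy variable of~$\wu_m^I$.
If a light variable of~$\wv$ occurs in the image of a quadruple variable~$y$, then its four occurrences lie one in each copy of $\psi(y)$.
Therefore the light letters of~$\wv$ that lie in $\psi(\wu_m^I)$ form a closed factor of~$\wU_n$.
This factor is nonempty by Lemma~\ref{L: class}(i), because $\psi(\wu_m^I)$ contains the span of~$x_l$.
By Lemma~\ref{L: U}, it is all of~$\wU_n$, and no $\psi(y)$ contains two light letters.

Consequently, each variable~$z$ of~$\wU_n$ occurs in $\psi(\iota(z))$ for a unique variable $\iota(z)$ of~$\wU_m$.
The mapping~$\iota$ is injective and preserves the order of occurrences.

Since~$t_l$ encloses~$x_l$ in~$\wv$, the variable $\iota(t_l)$ encloses~$x_k$ in~$\wu_m^I$, so $\iota(t_l) = t_k$.
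The arc of~$y_{l,1}$ contains~$\oc{1}{t_l}$, and~$y_{k,1}$ is the only variable of~$\wU_m$ whose arc contains~$\oc{1}{t_k}$.
Hence $\iota(y_{l,1}) = y_{k,1}$.
Apart from~$t_k$, the only variable whose arc can begin inside the arc of~$y_{k,i}$ and end beyond it is~$y_{k,i+1}$.
By induction, $n \leq m$ and $\iota(y_{l,i}) = y_{k,i}$ for all $i \leq n$.
Finally, the arc of~$y_{l,n}$ contains~$\oc{2}{t_l}$, so the arc of~$y_{k,n}$ contains~$\oc{2}{t_k}$.
Therefore $n = m$.
The mapping~$\iota$ is now an order-preserving bijection, and so is the identity.

It remains to locate the heavy variables of~$\wv$.
By Lemma~\ref{L: class}(i), each~$x_j$ occurs only in the arc of~$t_j$, and these arcs are disjoint.
The words~$\bp$ and~$\bq$ lie outside all of these arcs, and so does the fourth copy of $\psi(y)$ for each quadruple variable~$y$.
Hence $\bp = \bq = 1$ and $\psi(y) = y$.
The copies of $\psi(x_j)$ lie in the arc of~$t_j$, so $\psi(x_j) = x_j^{e_j}$, where $e_j \geq 1$ because~$x_j$ occurs in~$\wv$.
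The set $K = \{ j \mid e_j \geq 2 \}$ has the required property.
\end{proof}

For $\vV \in [\vB,\vA \wedge \vD]$ and $m \in \mathsf{S}$, define the equivalence relation
\[ \pi_m(\vV) = \{ (I,J) \mid \vV \text{ satisfies } \wu_m^I \approx \wu_m^J \}. \]
Let $(I,J) \in \pi_m(\vV)$ and $K \subseteq \{1,\ldots,m\}$.
Substituting~$x_k^2$ for~$x_k$ for all $k \in K$ and applying Lemmas~\ref{L: powers} and~\ref{L: class}(ii) gives $(I \cup K, J \cup K) \in \pi_m(\vV)$.
Thus $\pi_m(\vV) \in \lCon_m$, and we obtain a mapping
\[ \Pi: [\vB,\vA \wedge \vD] \to \prod_{m \in \mathsf{S}} \lCon_m, \qquad \Pi(\vV) = \big(\pi_m(\vV)\big)_{m \in \mathsf{S}}. \]
The four steps below prove Theorem~\ref{T: complex}.

\subsection*{The mapping $\Pi$ interchanges joins and meets}

An identity holds in a join exactly when it holds in both varieties, so $\pi_m(\vV_1 \vee \vV_2) = \pi_m(\vV_1) \cap \pi_m(\vV_2)$.
It is also clear that $\pi_m(\vV_1 \wedge \vV_2)$ contains $\pi_m(\vV_1) \vee \pi_m(\vV_2)$.

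Conversely, let $(I,J) \in \pi_m(\vV_1 \wedge \vV_2)$.
By Lemma~\ref{L: deduction}, some sequence of words leads from~$\wu_m^I$ to~$\wu_m^J$ by identities of~$\vV_1$ and~$\vV_2$.
All these words lie in~$\sK_m$, since both varieties contain~$\vB$.
By Lemma~\ref{L: class}(ii), the states of consecutive words are related by $\pi_m(\vV_1)$ or by $\pi_m(\vV_2)$.
Hence $(I,J) \in \pi_m(\vV_1) \vee \pi_m(\vV_2)$.

\subsection*{The mapping $\Pi$ is surjective}

Given $\theta_m \in \lCon_m$ for each $m \in \mathsf{S}$, let
\[ \Sigma = \{ \wu_m^I \approx \wu_m^J \mid m \in \mathsf{S}, \ (I,J) \in \theta_m \}, \qquad \vV = (\vA \wedge \vD)\Sigma. \]
Then $\vB \subseteq \vV$ by Lemmas~\ref{L: position} and~\ref{L: powers}, and $\theta_n \subseteq \pi_n(\vV)$ for all $n \in \mathsf{S}$.

Consider a sequence as in Lemma~\ref{L: deduction} that starts in~$\sK_n$.
By Lemmas~\ref{L: class}(iii) and~\ref{L: rigid}, it remains in~$\sK_n$, and consecutive words either have the same state or have states $I \cup K$ and $J \cup K$ with $(I,J) \in \theta_n$.
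Since~$\theta_n$ is a congruence, all states in the sequence are $\theta_n$-related.
Therefore $\pi_n(\vV) = \theta_n$.

\subsection*{The size and identities of the interval}

The set~$\mathsf{S}$ is infinite and each $\lCon_m$ is nontrivial, so the interval has at least continuum many elements.
There are only continuum many varieties of monoids.

Freese and Nation~\cite{FN73} proved that every nontrivial lattice identity fails in the congruence lattice of some semilattice.
The semilattice can be taken finite: membership of a pair in the value of a lattice term is witnessed by finitely many elements, and the failure persists in the finite subsemilattice that they generate.
The failure also persists when an identity element is adjoined.
For all large~$m$, the resulting semilattice is a homomorphic image of the semilattice of subsets of $\{1,\ldots,m\}$, so its congruence lattice embeds in $\lCon_m$.
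Thus $\prod_{m \in \mathsf{S}} \lCon_m$ violates every nontrivial lattice identity.
The same is then true of its dual, and hence of $[\vB,\vA \wedge \vD]$.

\subsection*{The variety $\vA \wedge \vD$ is non-finitely generated}

By Lemmas~\ref{L: deduction} and~\ref{L: class}(iii), the variety $\vA \wedge \vD$ violates the identity
\begin{equation} \label{E: test}
\wu_m \approx \wu_m^{\{1\}}
\end{equation}
for every $m \in \mathsf{S}$.
It therefore suffices to show that each finite $F \in \vA \wedge \vD$ satisfies~\eqref{E: test} when $m > |F|$.

Any substitution into~$F$ then gives the same value to two distinct variables~$y_{1,i}$ and~$y_{1,j}$.
Let $\wu \approx \wv$ be the identity obtained from~\eqref{E: test} by identifying them.
It holds in~$\vB$ by Lemma~\ref{L: powers}.

By~\eqref{E: chain}, the span of~$x_1$ in~$\wu_m$ has a cut that lies only in the arcs of~$y_{1,i}$ and~$t_1$.
In~$\wu$, the identified variable occurs eight times and so has no arc.
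Hence this cut is free in~$\wu$.
By Lemma~\ref{L: gather}(i), the variety~$\vA_0$ satisfies $\wu \approx \wu^+$, where every variable occurs equally often in~$\wu^+$ and~$\wv$.
The identity $\wu^+ \approx \wv$ holds in both~$\vB$ and~$\vC$, so it holds in~$\vA$.
Thus $\wu \approx \wv$ holds in~$\vA_0$, which contains~$F$ by Lemma~\ref{L: position}.

The chosen substitution therefore gives both sides of~\eqref{E: test} the same value.
This completes the proof of Theorem~\ref{T: complex}.

\section{Undecidable properties} \label{sec: undecidable}

Theorem~\ref{T: main} follows from Lemma~\ref{L: position} and Theorems~\ref{T: cover} and~\ref{T: complex}.

\begin{proof}[Proof of Corollary~\ref{C: main}]
For (a)--(e), take $M_1 = B$ and $M_2 = B \times C$.
For (f) and (g), take $M_1 = B \times C$, $M_2 = D$, and $M_3 = B$.
By Theorem~\ref{T: main}, each property holds if and only if~$\TM$ does not halt, so none of them is decidable.

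Passing to finite members is an isomorphism from the lattice of subvarieties of a finitely generated variety onto the lattice of subpseudovarieties of the corresponding pseudovariety, and it preserves finite generation in both directions.
This gives the statement for pseudovarieties of monoids.

Now let $\mathbf{A}$, $\mathbf{B}$, and~$\mathbf{D}$ be the varieties of semigroups generated by $B \times C$, $B$, and~$D$, respectively.
By Lemma~\ref{L: N}, a sequence of words linked by identities of~$\vA$ and~$\vD$ that starts with a nonempty word consists of nonempty words.
Hence $\mathbf{A} \wedge \mathbf{D}$ and $\vA \wedge \vD$ satisfy the same identities between nonempty words.
If~$\TM$ does not halt, then $\mathbf{A} \wedge \mathbf{D} = \mathbf{B}$.
If~$\TM$ halts, then the last step of Section~\ref{sec: complex} applies equally to a finite semigroup~$F$ and shows that $\mathbf{A} \wedge \mathbf{D}$ is non-finitely generated.
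The statement for pseudovarieties of semigroups follows as before.
\end{proof}

\begin{remark}
Since finitely generated varieties are locally finite, a proper inclusion $\vM_1 \subset \vM_2$ between them fails to be a cover exactly when $\vM_1 \subset \vM_1 \vee \mathbb{F} \subset \vM_2$ for some finite monoid~$F$.
Such a monoid can be searched for.
By Theorem~\ref{T: main}, the covering problem for finite monoids is therefore $\Pi^0_1$-complete.
\end{remark}

\begin{remark}
The variety $\vC \wedge \vD$ is commutative and satisfies $x^5 \approx x^6$, so it is contained in~$\vB$ by Lemma~\ref{L: N}.
Thus~$\TM$ runs forever if and only if
\[ (\vB \vee \vC) \wedge \vD = \vB \vee (\vC \wedge \vD). \]
It is thus undecidable whether a single instance of the modular law holds for three finitely generated varieties, even when two of them are fixed.
\end{remark}

\section{Some open problems} \label{sec: problems}

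\subsection{Finite universality}

Theorem~\ref{T: main} concerns intervals whose lower end varies with the machine.
The variety~$\vB$ always contains $M(\{xyzxy,xyzyx\})$ by Lemmas~\ref{L: isoterm} and~\ref{L: N}, so it is finitely universal~\cite{Gus22} whatever the machine does.
The construction therefore leaves the following question open.

\begin{question}
Is it decidable whether a finite monoid generates a finitely universal variety?
Is it decidable whether the interval between two finitely generated varieties embeds every finite lattice?
\end{question}

\subsection{Small generators}

No attempt was made to minimize the order of $C \times D$.
The Brandt monoid of order six is a smallest generator of a finitely universal variety~\cite{Gus22}, which makes it a natural candidate to replace $C \times D$.

\begin{question}
Is the covering relation decidable for finitely generated subvarieties of the variety generated by the Brandt monoid of order six?
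\end{question}

\subsection{Covers of varieties of semigroups}

Corollary~\ref{C: main} transfers the results on meets to semigroups, but not the result on covers.
The obstacle is the last assertion of Lemma~\ref{L: position}: a variety of semigroups that excludes~$C$ need not satisfy $x^5 \approx x^6$.

\begin{question}
Is it decidable whether the variety of semigroups generated by one finite semigroup covers the variety generated by another?
\end{question}

\end{document}
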